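\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Mean}{\mathfrak M}

\title[Singular integral characterizations of anisotropic Hardy spaces]
{Singular integral characterizations of anisotropic Hardy spaces for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an arbitrary expansive matrix. We determine the finite systems of smooth homogeneous self-adjoint singular integrals whose products characterize the anisotropic Hardy space $H^p(\R^n,A)$ for every $p>0$. They are those for which no level set of the symbol has the origin in its convex hull. We also construct $2n$ singular integrals that serve for all $p$ at once, without products. Both results come with pointwise bounds for the grand maximal function, and so they apply to Hardy-Lorentz spaces with variable exponents.
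\end{abstract}

\maketitle

\section{Introduction}

Fefferman and Stein \cite{FS} showed that $H^p(\R^n)$ can be described either by maximal functions or by Riesz transforms. The second description rests on subharmonicity. The Riesz transforms themselves suffice when $p>(n-1)/n$ \cite{SW}. For smaller $p$ one uses their products up to an order depending on $p$ \cite{CZ}, and Wolff's examples \cite{Wo} show that, already for $n=2$, the transforms of first order are not enough for small $p$.

It is a classical question which other singular integrals can take the place of the Riesz transforms. For $p=1$ the answer is due to Janson \cite{Ja} and Uchiyama \cite{U1}: the identity and a system with smooth homogeneous symbol $m$ characterize $H^1(\R^n)$ exactly when $m(\xi)\ne m(-\xi)$ for all $\xi\neq0$. Uchiyama \cite{U2} also treated exponents close to $1$, and Christ and Geller \cite{CG} carried his method to homogeneous groups. For small $p$, the positive results in the literature known to us concern special systems with a harmonic or holomorphic structure. Thus one can split a function into pieces that extend holomorphically (see Carleson \cite{Ca}). Coifman and Dahlberg \cite{CD} obtained a characterization of this kind for nonisotropic dilations of diagonal type. Crescimbeni \cite{Cr} took up their construction for dilations whose generator has a real eigenvalue, with applications to spaces of BMO type.

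Bownik \cite{Bow} built a theory of Hardy spaces for arbitrary expansive matrices. It was extended to Lorentz spaces by Liu, Yang and Yuan \cite{LYY}, and to Lorentz spaces with variable exponents by Almeida, Betancor and Rodr\'{\i}guez-Mesa \cite{ABR}. These works give maximal and atomic characterizations, and prove that singular integrals map the Hardy space into the function space on which it is modelled. Here we study the converse problem of recovering the Hardy space from singular integrals. We find the counterpart of the Janson--Uchiyama criterion for the whole range $p>0$, and we do so for every expansive matrix.

We first fix the setting. Let $A$ be a real $n\times n$ matrix whose eigenvalues have modulus greater than $1$. Put $b=|\det A|$, $B_k=A^kB(0,1)$ and $\phi_k=b^{-k}\phi(A^{-k}\cdot)$, $k\in\Z$. Let $S_N$ be the set of Schwartz functions with $(1+|x|)^N|\partial^\alpha\phi(x)|\le1$ for $|\alpha|\le N$. We define
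$$
M_Nf=\sup_{\phi\in S_N}\sup_{k\in\Z}|f*\phi_k|,\qquad
M_{HL}f(x)=\sup_{k\in\Z}\frac1{|B_k|}\int_{x+B_k}|f|.
$$
The Hardy space modelled on a function lattice $X$ has the quasinorm $\|M_Nf\|_X$, with $N$ large. For $X=L^p$ it is denoted by $H^p=H^p(\R^n,A)$. These conventions give the same spaces as those of \cite{ABR,Bow}.

The multiplicative Jordan decomposition gives $A=Ue^P$, where $U$ and $P$ are commuting real matrices, $\sup_{k\in\Z}\|U^k\|<\infty$, and the eigenvalues of $P$ are positive. The maximal functions associated with $A$ and with $e^P$ are pointwise comparable. Hence nothing is lost by assuming, as we do from now on, that
$$
A=e^P .
$$
We write $A^s=e^{sP}$, $s\in\R$, and we denote the transposes of $A$ and $P$ by $A_*$ and $P_*$. Every orbit $\{A_*^s\xi\}_{s\in\R}$, $\xi\ne0$, crosses the ellipsoid
$$
\Sigma=\Big\{\xi:\int_0^\infty|A_*^{-s}\xi|^2\,ds=1\Big\}
$$
once and transversally. This gives smooth polar coordinates
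$$
\xi=A_*^{\sigma(\xi)}\omega(\xi),\qquad \sigma(\xi)\in\R,\quad\omega(\xi)\in\Sigma .
$$
For $V\subset\Sigma$ we put $\Gamma(V)=\{\xi\ne0:\omega(\xi)\in V\}$. We identify $a\in C^\infty(\Sigma)$ with $a\circ\omega$, and we call the Fourier multiplier $a(D)$ a \emph{homogeneous singular integral}. For $A=2I$ these are the usual smooth multipliers of degree zero.

Our main result is the following.

\begin{Th}\label{T1}
Let $m=(m_1,\dots,m_d):\Sigma\to\R^d$ be smooth, and put $T^\alpha=m_1(D)^{\alpha_1}\cdots m_d(D)^{\alpha_d}$, with $T^0$ the identity. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] For every $w\in\R^d$, $\ 0\notin\conv\{\xi\ne0:m(\xi)=w\}$.
\item[(ii)] For every $0<p\le1$ there exist $k$ and $C$ such that
$$
\|f\|_{H^p}\le C\sum_{|\alpha|\le k}\|T^\alpha f\|_p,\qquad f\in L^2 .
$$
\item[(iii)] For every $0<p\le1$ there exist $k$, $N$ and $C$ such that
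$$
(M_Nf)^p\le C\sum_{|\alpha|\le k}M_{HL}(|T^\alpha f|^p)\quad\text{a.e.},\qquad f\in L^2 .
$$
\end{enumerate}
If {\rm (i)} fails, then for all sufficiently small $p$ the inequality in {\rm (ii)} fails for every $k$.
\end{Th}

It is not assumed in (ii) that $f\in H^p$, and the reverse inequality always holds. A complex system together with its adjoints is covered by taking real and imaginary parts of the symbol.

As far as we know, the theorem is new also for $A=2I$. In that case (i) says that each level set on the sphere lies in an open hemisphere. This is strictly stronger than the Janson--Uchiyama condition, as the planar symbol $m(e^{it})=(\cos3t,\sin3t)$ shows. For every $A$, condition (i) holds for the \emph{anisotropic Riesz transforms}, given by $m(\xi)=\omega(\xi)$ (Remark \ref{R1}).

With a suitable choice of operators no products are needed.

\begin{Th}\label{T2}
There exist homogeneous singular integrals $T_1,\dots,T_{2n}$, depending only on $A$, with the following property. Let $T_0$ be the identity. For every $0<p\le1$ there are $N$ and $C$ such that
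$$
(M_Nf)^p\le C\sum_{j=0}^{2n}M_{HL}(|T_jf|^p)\quad\text{a.e.},\qquad f\in L^2 .
$$
\end{Th}

Compared with the norm inequalities of \cite{CD,Cr}, this estimate is pointwise and there is no restriction on the matrix. It yields
\begin{equation}\label{lattice}
\|M_Nf\|_X\le C\sum_{j=0}^{2n}\|T_jf\|_X,\qquad f\in L^2,
\end{equation}
for every quasi-Banach lattice $X$ on which $g\mapsto M_{HL}(|g|^p)^{1/p}$ is bounded for some $p>0$. No duality or vector-valued inequality is required.

In particular this applies to the spaces of \cite{ABR}. Let $\mathbb P_0$ be the class of measurable functions $p$ on $(0,\infty)$ that are bounded, have a positive lower bound, and satisfy $p(t)=p(0)+O(1/|\log t|)$ as $t\to0$ and $p(t)=p(\infty)+O(1/\log t)$ as $t\to\infty$. For $p,q\in\mathbb P_0$, the Lorentz space $\mathcal L^{p(\cdot),q(\cdot)}$ of \cite{EKS} has the quasinorm $\|t^{1/p(t)-1/q(t)}f^*(t)\|_{L^{q(\cdot)}(0,\infty)}$, where $f^*$ is the decreasing rearrangement. The Hardy space modelled on it is $H^{p(\cdot),q(\cdot)}(\R^n,A)$.

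\begin{Th}\label{T3}
Let $p,q\in\mathbb P_0$ with $p(0)<q(0)$. A tempered distribution $f$ belongs to $H^{p(\cdot),q(\cdot)}(\R^n,A)$ if, and only if, it is the limit in $S'(\R^n)$ of a sequence $(f_k)\subset L^2$ with
$$
\sup_k\sum_{j=0}^{2n}\|T_jf_k\|_{\mathcal L^{p(\cdot),q(\cdot)}}<\infty .
$$
The infimum of this quantity over all such sequences is an equivalent quasinorm. The ``if'' part holds without the assumption $p(0)<q(0)$.
\end{Th}

The central step in the proofs is a stable theorem of F. and M. Riesz type. The \emph{spectrum} of a function is the support of its Fourier transform. For $V$ open in $\Sigma$, let $\D(V)$ be the space of Schwartz functions with compact spectrum contained in $\Gamma(V)$.

\begin{Prop}\label{P1}
Let $Z\subset\Sigma$ be compact and suppose that $0\notin\conv\Gamma(Z)$. For every $0<p\le1$ there exist an open set $V\supset Z$ and $C>0$ such that
\begin{equation}\label{FM}
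\|F\|_{H^p}\le C\|F\|_p,\qquad F\in\D(V).
\end{equation}
\end{Prop}

The difficulty is that $\Gamma(V)$ need not lie in a half-space, however small the neighbourhood $V$ is. When $A$ has a Jordan block this happens even for a single point $Z$, and then no $V$ serves for all $p$ (Remark \ref{R2}). A long but finite block of frequency scales is nevertheless almost analytic in one direction, which depends on the block. We join the blocks by a random walk whose steps follow these directions. This produces an approximate analytic martingale, whose errors can be tested on atoms.

Several ingredients have earlier sources. The use of analytic martingales and Doob's inequality goes back to \cite{BGS}; see also \cite{Ga}. The logarithmic cost of shifting Littlewood-Paley pieces is well known \cite{MS}. The lacunary products that give the necessity of (i) are in the spirit of \cite{Al,Ja,Wo}.

The paper is arranged as follows. Section 2 contains two estimates for multipliers. In Section 3 we relate \eqref{FM} to a mean value property of trigonometric polynomials. Proposition \ref{P1} is proved in Section 4, Theorems \ref{T1} and \ref{T2} in Section 5, and Theorem \ref{T3} in Section 6. The letters $C$ and $c$ stand for positive constants, not always the same.

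\section{Shifted Littlewood-Paley sums}

Choose $1<\lambda_-<\lambda_+$ so that the eigenvalues of $A$ lie in $(\lambda_-,\lambda_+)$. Then
$$
c\lambda_-^s|x|\le|A^sx|,\ |A_*^sx|\le C\lambda_+^s|x|,\qquad s\ge0.
$$
In particular, there is $s_0$, depending only on $A$, such that
\begin{equation}\label{weight}
\int|g(x)|(1+|x|)^{-s_0}dx\le CM_{HL}g(0).
\end{equation}
Let $0<p\le1$. We use the following results from \cite[Chapter 1]{Bow}.
\begin{enumerate}
\item[(H1)] If $\varphi\in S(\R^n)$ and $\int\varphi\ne0$, then $\|f\|_{H^p}$ is comparable with $\|\sup_k|f*\varphi_k|\|_p$.
\item[(H2)] Let $s$ be a large integer. Each $f\in H^p$ is a sum $\sum c_i\mathfrak a_i$ in $S'(\R^n)$, with $\sum|c_i|^p\le C\|f\|_{H^p}^p$. Here each atom $\mathfrak a_i$ is supported in some $x+B_k$, is bounded by $|B_k|^{-1/p}$, and is orthogonal to the polynomials of degree at most $s$.
\item[(H3)] $M_{HL}$ is bounded on $L^t$ for $t>1$. For large $N$ we have $c|f|\le M_Nf\le CM_{HL}f$ a.e. when $f\in L^2$, and $\|f*\phi\|_\infty\le C\|f\|_{H^p}$ when $\phi\in S_N$.
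\end{enumerate}

Take $\theta\in C_c^\infty(-1,1)$ with $\sum_k\theta(\cdot-k)=1$, and let $\Delta_k$ be the multiplier with symbol $\theta(\sigma(\xi)-k)$. From now on $\varphi$ is the even Schwartz function with $\hat\varphi=\sum_{k\le0}\theta(\sigma-k)$ off the origin. Thus $\hat\varphi=1$ where $\sigma\le0$, $\hat\varphi=0$ where $\sigma\ge1$, and
$$
\sum_{k\le l}\Delta_kf=f*\varphi_{-l},\qquad f\in L^2.
$$
By (H1), $\D(\Sigma)\subset H^p$. For $m$ smooth off the origin we put
$$
[m]_{k,J}=\sup_{|\alpha|\le J}\ \sup_{|\sigma(\xi)|\le1}|\partial^\alpha(m\circ A_*^k)(\xi)|,\qquad \|m\|_{(J)}=\sup_{k\in\Z}[m]_{k,J}.
$$

\begin{Lem}\label{shift}
Let $0<p\le1$. There exist $J$ and $C$ with the following property. For $k$ in a finite set $I\subset\Z$, let $m_k$ be random symbols and $y_k$ random vectors, not necessarily independent, such that
$$
\E[m_k]_{k,J}^2\le\eta,\qquad \E\log^4(3+|A^ky_k|)\le\gamma .
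$$
Then
$$
\E\Big\|\sup_l\Big|\sum_{k\in I,\,k\le l}m_k(D)\Delta_kf(\cdot+y_k)\Big|\Big\|_p^p\le C\gamma\,\eta^{p/2}\|f\|_{H^p}^p,\qquad f\in H^p .
$$
\end{Lem}

\begin{proof}
The terms are convolutions of $f$ with finitely many Schwartz functions, so by (H2) it suffices to consider atoms. The statement is invariant under translations and, after a shift of the index $k$, under integer powers of $A$. We may therefore assume that $f$ is supported in $B(0,1)$, that $|f|\le1$, and that its moments vanish up to a large order $s$.

Put $\beta_k=[m_k]_{k,J}$ and $g_k=m_k(D)\Delta_kf$. Then $g_k$ is the convolution of $f$ with $b^k\phi(A^k\cdot)$, for some $\phi$ satisfying $|\partial^\alpha\phi(x)|\le C_\alpha\beta_k(1+|x|)^{-J}$ for all $\alpha$. If $k\le0$, Taylor's formula gives
$$
|g_k(x)|\le C\beta_kb^k\lambda_-^{k(s+1)}(1+|A^kx|)^{-J}.
$$
If $k>0$, then $|g_k|\le C\beta_k$, and $|g_k(x)|\le C\beta_kb^k(\lambda_-^k|x|)^{-J}$ for $|x|\ge2$. Taking $s$ and $J$ large, we get $\|g_k\|_p^p\le C2^k\beta_k^p$ for $k\le0$, and
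$$
\|g_k\|_p^p\le C\beta_k^p,\qquad\int_{|x|>2}|g_k|^p\le C2^{-k}\beta_k^p,\qquad k>0 .
$$

The terms with $k\le0$ thus contribute at most $C\eta^{p/2}$. If $k>0$ and $|y_k|>1$, then $\log(3+|A^ky_k|)\ge ck$, so this event has probability at most $C\gamma k^{-4}$. By the Cauchy-Schwarz inequality, such terms contribute at most $C\eta^{p/2}\gamma^{1/2}\sum k^{-2}$.

There remain the terms with $k>0$ and $|y_k|\le1$. Outside $B(0,3)$ they contribute at most $C\eta^{p/2}$. To treat $B(0,3)$, we separate the indices according to their residue modulo $3$. In each class the spectra are disjoint, and the partial sums are convolutions of the total sum with dilates of $\varphi$. By (H3), the supremum of the partial sums has squared $L^2$ norm at most $C\sum_k\beta_k^2\|\Delta_kf\|_2^2$. The expectation of this is at most $C\eta$, and H\"older's inequality finishes the proof.
\end{proof}

Take $m_k=m$ and $y_k=0$, and let $I$ increase to $\Z$. By (H1) and (H3) we recover the multiplier theorem
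\begin{equation}\label{mult}
\|m(D)f\|_p\le C\|m(D)f\|_{H^p}\le C\|m\|_{(J)}\|f\|_{H^p},\qquad f\in L^2\cap H^p .
\end{equation}
We also need a local form of it.

\begin{Lem}\label{local}
Let $0<p\le1$ and let $\psi\in S(\R^n)$ have spectrum in $B(0,1)$. There exists $J$, depending only on $A$ and $p$, such that for every $N$, every $f\in L^2$ and every $m$ vanishing on $B(0,4)$,
$$
\|\psi\,m(D)f\|_{H^p}^p\le C_N\|m\|_{(J)}^p\int(M_Nf(x))^p(1+|x|)^{-s_0}dx .
$$
\end{Lem}

\begin{proof}
Let $\kappa\in C_c^\infty(B(0,2))$ be equal to $1$ on $B(0,1)$. We expand in a Fourier series
$$
\kappa(\eta)m(\xi-\eta)=\sum_{j\in\Z^n}m^j(\xi)e^{-ij\cdot\eta},\qquad\eta\in[-\pi,\pi]^n .
$$
Each $m^j$ vanishes on $B(0,2)$. Since $m$ vanishes on $B(0,4)$ and $A_*^{-k}\to0$ as $k\to\infty$, the chain rule gives $\|(\partial^\alpha m)(\cdot-\eta)\|_{(J_0)}\le C\|m\|_{(J_0+|\alpha|)}$ for $|\eta|\le2$. Integration by parts then yields
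$$
\|m^j\|_{(J_0)}\le C(1+|j|)^{-J_1}\|m\|_{(J_0+J_1)} .
$$
Put $g^j=\psi(\cdot-j)f$. Taking Fourier transforms we see that, with convergence in $L^2$,
\begin{equation}\label{series}
\psi\,m(D)f=\sum_jm^j(D)g^j=\sum_jm^j(D)\big(g^j-\kappa(D)g^j\big).
\end{equation}

The function $(g^j-\kappa(D)g^j)*\varphi_k$ vanishes when $k$ exceeds a fixed $k_1$. For $k\le k_1$ we have $g^j*\varphi_k(x)=f*\phi_k(x)$, where $\phi(u)=\psi(x-j-A^ku)\varphi(u)$. This $\phi$ belongs to $C(1+|x-j|)^{-s_0/p}S_N$. The functions $\kappa(D)\varphi_k$, $k\le k_1$, are bounded in $S(\R^n)$, so the same argument at scale $0$ applies to $g^j*\kappa(D)\varphi_k$. By (H1),
$$
\|g^j-\kappa(D)g^j\|_{H^p}^p\le C(1+|j|)^{s_0}\int(M_Nf(x))^p(1+|x|)^{-s_0}dx .
$$
We conclude from \eqref{series}, taking $J_0$ as in \eqref{mult} and $J_1p>s_0+n$.
\end{proof}

\section{A mean value property}

We denote by $\Mean(h)$ the mean value of a uniformly almost periodic function $h$ on $\R^n$. We say that an open set $V\subset\Sigma$ is \emph{$p$-admissible} when
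$$
\Mean(|c+g|^p)\ge|c|^p
$$
for every $c\in\mathbb C$ and every trigonometric polynomial $g$ with frequencies in $\Gamma(V)$. By homogeneity it is enough to check this for $c=1$. The empty set is admissible. If $V$ is $p$-admissible, then both $V$ and $-V$ are admissible for all exponents $\ge p$.

We shall use the following observation twice. Let $g$ be a trigonometric polynomial without constant term, let $f\in\D(\Sigma)$, and put $f^k=(1+g\circ A^k)f$. Then, as $k\to+\infty$,
\begin{equation}\label{riesz}
\|f\|_{H^p}\le\liminf\|f^k\|_{H^p},\qquad\|f^k\|_p^p\to\Mean(|1+g|^p)\,\|f\|_p^p .
\end{equation}
The first assertion follows from Fatou's lemma, because $f^k\to f$ in $S'(\R^n)$. For the second, approximate $|1+g|^p$ uniformly by trigonometric polynomials and use the Riemann-Lebesgue lemma.

\begin{Lem}\label{adm}
If an open set $V$ satisfies \eqref{FM}, then it is $p$-admissible.
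\end{Lem}

\begin{proof}
Suppose that $V\ne\emptyset$, and let $C>0$ be the best constant in \eqref{FM}. If $f\in\D(V)$ and $g$ has its frequencies in the open set $\Gamma(V)$, then $f^k\in\D(V)$ for large $k$. By \eqref{riesz}, $C^p\le\Mean(|1+g|^p)C^p$.
\end{proof}

\begin{Lem}\label{mean}
Let $V$ be $p$-admissible, $0<p\le1$, and let $R\ge1$. If $h\in S(\R^n)$ has compact spectrum contained in $\Gamma(V)\cup B(0,R)$, then $|\int h|\le R^{n/p}\|h\|_p$.
\end{Lem}

\begin{proof}
Let $t=2\pi/R$. The function $H=\sum_{j\in\Z^n}h(\cdot+tj)$ is a trigonometric polynomial with constant term $t^{-n}\int h$, and its other frequencies are in $\Gamma(V)$. Hence
$$
\Big|t^{-n}\int h\Big|^p\le t^{-n}\int_{[0,t]^n}|H|^p\le t^{-n}\|h\|_p^p.\qedhere
$$
\end{proof}

To apply this lemma we need two geometric facts. Let $V\subset\Sigma$ be open and $K\subset V$ compact. The open invariant set $\Gamma(V)$ contains a Euclidean neighbourhood of $K$. Therefore
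\begin{equation}\label{G1}
\xi+\eta\in\Gamma(V)\quad\text{if}\quad\xi\in\Gamma(K),\quad\sigma(\xi)\ge0,\quad|\eta|\le c\lambda_-^{\sigma(\xi)} .
\end{equation}
With $\varrho=\log\lambda_+/\log\lambda_-$, it follows that
\begin{equation}\label{G2}
(\Gamma(K)\cup\{0\})+B(0,R)\subset\Gamma(V)\cup B(0,CR^\varrho),\qquad R\ge1 .
\end{equation}

The next lemma describes the obstruction to admissibility.

\begin{Lem}\label{zero}
Let $Z\subset\Sigma$, and suppose that $0\in\conv E$, where $E=\Gamma(Z)$. There is a trigonometric polynomial $g$ with frequencies in $E$ such that $\Mean(|1+g|^p)<1$ for all sufficiently small $p>0$.
\end{Lem}

\begin{proof}
We first show that $0$ is a sum of elements of $E$. Let $\mathcal C$ be the convex cone generated by $E$, and consider the invariant subspace $W=\mathcal C\cap(-\mathcal C)$. If an element of $W$ is a combination of points of $E$ with positive coefficients, then all those points lie in $W$. Hence $W\ne\{0\}$, and $W$ is the convex cone generated by $E\cap W$.

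Take a basis $\eta_1,\dots,\eta_l\in E$ of $W$ and put $\eta=\sum\eta_i$. Since $P_*$ is invertible on $W$, the sums $\sum A_*^{s_i}\eta_i$ cover a neighbourhood of $\eta$ in $W$. Write $-\eta=\sum t_i\xi_i$ with $t_i>0$ and $\xi_i\in E\cap W$, and replace the $t_i$ by nearby rationals $n_i/Q$. Then $-\sum n_i\xi_i/Q$ is a sum of $l$ elements of $E$. Multiplying by $Q$ we obtain a relation $\zeta_1+\dots+\zeta_M=0$ with $\zeta_i\in E$.

Let $g_0(x)=\sum_j e^{i\zeta_j\cdot x}$. Since $\Mean(g_0^M)>0$, there is a least $s\ge1$ with $\Mean(g_0^s)\ne0$. For small $z\in\mathbb C$,
$$
\Mean(\log|1+zg_0|)=\frac{(-1)^{s-1}}s\Mean(g_0^s)\operatorname{Re}z^s+O(|z|^{s+1}).
$$
Choose a small $z$ for which this is negative, and put $g=zg_0$. Then $p\mapsto\Mean(|1+g|^p)$ has negative derivative at $p=0$.
\end{proof}

\section{An approximate analytic martingale (proof of Proposition \ref{P1})}

We argue by induction on the dimension of the linear span $W$ of $E=\Gamma(Z)$, for all $p$ at the same time. If $Z=\emptyset$ we take $V=\emptyset$. Assume that $Z\ne\emptyset$, fix $0<p\le1$, and put $r=p/2$.

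Since $0\notin\conv E$, there is a nonzero $u\in W$ with $u\cdot\xi\ge0$ on $E$. Let $P_W$ be the adjoint, in $W$, of the restriction of $P_*$ to $W$. The vectors $e^{sP_W}u$ have the same property as $u$. The eigenvalues of $P_W$ are real, so the directions of these vectors converge, as $s\to\infty$, to a unit eigenvector $v\in W$ of $P_W$. Thus, for some $\lambda>\lambda_-$,
\begin{equation}\label{eig}
v\cdot\xi=\lambda^{\sigma(\xi)}\,v\cdot\omega(\xi)\ge0,\qquad\xi\in E .
\end{equation}
The set $\Gamma(Z\cap v^\perp)=E\cap v^\perp$ spans a proper subspace of $W$. By the induction hypothesis and Lemma \ref{adm}, $Z\cap v^\perp$ lies in an $r$-admissible open set $V'$. We fix $c_0>0$ such that
$$
K=\{\omega\in Z:v\cdot\omega\le c_0\}\subset V' .
$$

Let $q,\ell\ge3$ be integers, to be chosen at the end, and put
$$
L=q\ell,\qquad\delta=\lambda_-^{-\ell/2}.
$$
We take an open set $V\supset Z$ so small that
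\begin{equation}\label{near}
\begin{gathered}
\text{for each $\xi\in\Gamma(V)$ with $\sigma(\xi)\le L+1$ there is $\xi'\in E$}\\
\text{with $\sigma(\xi')=\sigma(\xi)$ and $|\xi-\xi'|\le\delta$.}
\end{gathered}
\end{equation}
\emph{In this section the constants $C$ do not depend on $q$, $\ell$ or $V$.} Given $F\in\D(V)$ and $k_0\in\Z$, we define
$$
k_\nu=k_0+\nu L,\qquad\mathcal MF=\sup_{\nu\in\Z}|F*\varphi_{-k_\nu}| .
$$
This maximal function sees only one scale out of $L$. It controls the Hardy quasinorm all the same.

\begin{Lem}\label{sparse}
For every $k_0$ and every $F\in\D(V)$, $\ \|F\|_{H^p}\le C\|\mathcal MF\|_p$.
\end{Lem}

\begin{proof}
By (H1) and the $L^2$ boundedness of $M_{HL}$, it suffices to show that
$$
|F*\varphi_{-k}(x)|^r\le CM_{HL}((\mathcal MF)^r)(x),\qquad k\in\Z,\ x\in\R^n .
$$
After a translation and a dilation we may take $x=0$ and $k=0$. Choose $\nu$ with $1\le k_\nu\le L$, and put $h=(F*\varphi_{-k_\nu})\varphi$. Then $\int h=F*\varphi(0)$, and $\|h\|_r^r\le CM_{HL}((\mathcal MF)^r)(0)$ by \eqref{weight}.

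By \eqref{near}, the spectrum of $h$ lies in $E+B(0,R)$, with $R$ depending only on $A$. Hence each function $t\mapsto e^{iRt}h(x+tv)$ belongs to the holomorphic Hardy class $H^r$ of the upper half-plane. On this class, convolution with a Schwartz function is bounded for the $L^r$ quasinorm \cite{FS}. Take $\kappa\in C_c^\infty(-1,1)$ with $\kappa(0)=1$, and put $\tilde h=\kappa(v\cdot D)h$. Integrating over the lines parallel to $v$ we get $\|\tilde h\|_r\le C\|h\|_r$. Also, $\int\tilde h=\int h$.

The spectrum of $\tilde h$ lies in $\{\xi\in E:v\cdot\xi\le R+1\}+B(0,R)$. By \eqref{eig}, the first of these two sets is contained in the union of $\Gamma(K)$ and a fixed ball. By \eqref{G2}, the spectrum of $\tilde h$ is then contained in the union of $\Gamma(V')$ and a fixed ball. Lemma \ref{mean} gives $|\int h|\le C\|h\|_r$, as required.
\end{proof}

We now construct one step of the martingale. Let $Q=[0,1)^n$. Take a Schwartz function $\zeta\ge0$ with integral $1$ and spectrum in $B(0,1)$, and put $\Psi=\mathbf 1_Q*\delta^{-n}\zeta(\cdot/\delta)$. Then $0\le\Psi\le1$, $\sum_{j\in\Z^n}\Psi(\cdot+j)=1$, the spectrum of $\Psi$ lies in $B(0,1/\delta)$, and for every $s$
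\begin{equation}\label{edge}
\int_{Q+j}|\Psi-\mathbf 1_Q|\le C_s\,\delta(1+|j|)^{-s},\qquad j\in\Z^n .
\end{equation}
Let $\vartheta\in C^\infty(\R)$ be equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
$$
\mu(\xi)=\vartheta(\delta\,v\cdot\xi)\,e^{-\delta-v\cdot\xi}.
$$
Let $z$ and $\tau$ be independent random variables, with $z$ uniformly distributed on $Q$ and $\tau$ having the Cauchy density $1/(\pi(1+t^2))$. We define
$$
\mathcal Jd(x)=\sum_{j\in\Z^n}\Psi(z+j)\Big(e^{i\delta\tau}d(x+z+j+\tau v)-\mu(D)d(x+z+j)\Big).
$$

\begin{Lem}\label{step}
Let $\ell$ be large enough, and let $d\in\D(V)$ have spectrum in $\{\ell-1\le\sigma\le L\}$. Then $\E|c+\mathcal Jd(x)|^r\ge|c|^r$ for all $c\in\mathbb C$ and $x\in\R^n$.
\end{Lem}

\begin{proof}
By \eqref{eig} and \eqref{near}, $\delta+v\cdot\xi\ge0$ on the spectrum of $d$. So, as a function of $\tau$, $\mathcal Jd(x)$ extends to a bounded holomorphic function in the upper half-plane. The law of $\tau$ is the harmonic measure at $i$. By subharmonicity,
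$$
\E|c+\mathcal Jd(x)|^r\ge\int_Q|c+g(z)|^rdz,\qquad g(z)=\sum_j\Psi(z+j)\tilde d(x+z+j),
$$
where $\tilde d=(1-\vartheta(\delta\,v\cdot D))e^{-\delta-v\cdot D}d$.

The function $g$ is a $\Z^n$-periodic trigonometric polynomial. By \eqref{near}, each of its frequencies is of the form $\xi'+\eta$, where
$$
\xi'\in E,\qquad\sigma(\xi')\ge\ell-1,\qquad v\cdot\xi'\le3/\delta,\qquad|\eta|\le2/\delta .
$$
Note that $\lambda_-^{\sigma(\xi')}\ge\lambda_-^{-1}\delta^{-2}$. For large $\ell$, \eqref{eig} shows that $\omega(\xi')\in K$, and then \eqref{G1} gives $\xi'+\eta\in\Gamma(V')$. The result follows because $V'$ is $r$-admissible.
\end{proof}

\begin{Lem}\label{doob}
Let $\ell$ be large enough in terms of $q$. For every $F\in\D(V)$ there is $k_0$ such that
$$
\|\mathcal MF\|_p^p\le4\|F\|_p^p+C\big(q^{-p/2}+L^4\delta^{p/2}\big)\|F\|_{H^p}^p .
$$
\end{Lem}

\begin{proof}
\emph{Step 1. Gaps.} Call $k$ a gap index if $|k-k_\nu|<\ell$ for some $\nu$. If $k_0$ is uniformly distributed in $\{1,\dots,L\}$, a given $k$ is a gap index with probability at most $2/q$. We apply Lemma \ref{shift}, with $m_k$ the indicator of this event and $y_k=0$. It provides a value of $k_0$, fixed from now on, for which
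\begin{equation}\label{gap}
\Big\|\sup_l\Big|\sum_{k\le l,\ k\text{ gap}}\Delta_kF\Big|\Big\|_p^p\le Cq^{-p/2}\|F\|_{H^p}^p .
\end{equation}
The other indices form the blocks $I_\nu=\{k:k_\nu+\ell\le k\le k_{\nu+1}-\ell\}$. Put $d_\nu=\sum_{k\in I_\nu}\Delta_kF$. Below, $\nu$ and $\nu'$ run through a finite interval outside which $d_\nu=0$.

\emph{Step 2. The martingale.} Let $(z_\nu,\tau_\nu)$ be independent copies of $(z,\tau)$, and let $\mathcal J_\nu$ be the corresponding operators. For $x\in\R^n$ put
$$
Y_\nu=A^{-k_\nu}(z_\nu+\tau_\nu v),\qquad X_\nu=x+\sum_{\nu'<\nu}Y_{\nu'},\qquad
D_\nu=\mathcal J_\nu(d_\nu\circ A^{-k_\nu})(A^{k_\nu}X_\nu).
$$
The variables $D_\nu$ are bounded, and $X_\nu$ depends only on the earlier steps. By Lemma \ref{step}, $|\sum_{\nu'\le\nu}D_{\nu'}|^r$ is a submartingale. Doob's inequality in $L^2$ gives
$$
\E\max_\nu\Big|\sum_{\nu'\le\nu}D_{\nu'}\Big|^p\le4\,\E\Big|\sum_\nu D_\nu\Big|^p .
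$$
We integrate in $x$ and, for each outcome, make the change of variable $y=x+\sum_\nu Y_\nu$. Regarding the $D_\nu$ as functions of $y$, we obtain
\begin{equation}\label{mart}
\Big\|\max_\nu\Big|\sum_{\nu'\le\nu}d_{\nu'}\Big|\Big\|_p^p\le4\Big\|\sum_\nu d_\nu\Big\|_p^p+5\,\E\Big\|\max_\nu\Big|\sum_{\nu'\le\nu}(D_{\nu'}-d_{\nu'})\Big|\Big\|_p^p .
\end{equation}

\emph{Step 3. The errors.} Let $h_\nu=\sum_{\nu'>\nu}Y_{\nu'}$, so that $X_\nu+Y_\nu=y-h_\nu$. Then $D_\nu-d_\nu=R_\nu+\sum_jR'_{\nu,j}-\sum_jR''_{\nu,j}$, where
\begin{align*}
R_\nu(y)&=d_\nu(y-h_\nu)-d_\nu(y),\\
R'_{\nu,j}(y)&=\big(e^{i\delta\tau_\nu}\Psi(z_\nu+j)-\mathbf 1_{\{j=0\}}\big)\,d_\nu(y-h_\nu+A^{-k_\nu}j),\\
R''_{\nu,j}(y)&=\Psi(z_\nu+j)\,\big(\mu(A_*^{-k_\nu}D)d_\nu\big)\big(y-h_\nu+A^{-k_\nu}(j-\tau_\nu v)\big).
\end{align*}
We expand $d_\nu$ into its pieces $\Delta_kF$, $k\in I_\nu$, and apply Lemma \ref{shift} to each family, with $j$ fixed. For the first family we put $j=0$. We write $\beta_k=[m_k]_{k,J}$ for the symbols that occur.

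Since $\E|\tau|^{1/2}<\infty$ and $k\le k_{\nu+1}-\ell$,
\begin{equation}\label{h}
\E|A^kh_\nu|^{1/2}\le C\sum_{\nu'>\nu}\lambda_-^{(k-k_{\nu'})/2}\le C\delta .
\end{equation}
All the shifts $y_k$ therefore satisfy $\E|A^ky_k|^{1/2}\le C\Lambda^{1/2}$, where $\Lambda=\lambda_+^L(1+|j|)$. From $\log(3+t)\le\log\Lambda+\log(3+t/\Lambda)$ we see that we can take $\gamma=CL^4(1+|j|)$.

We claim that we can take $\eta=C_s\delta(1+|j|)^{-s}$, with $s$ as large as we wish.
\begin{itemize}
\item Consider $R_\nu$. On the event $|A^kh_\nu|\le1$ we use the symbol $e^{-ih_\nu\cdot\xi}-1$ and no shift, so that $\beta_k\le C|A^kh_\nu|$. On the complementary event we treat the two terms separately, with $\beta_k$ the indicator of that event. In each of the three resulting families, $\E\beta_k^2\le C\delta$ by \eqref{h}.
\item For $R'_{\nu,j}$ the symbols are constants. The claim follows from \eqref{edge} and from $\E|e^{i\delta\tau}-1|^2=2(1-e^{-\delta})\le2\delta$.
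\item For $R''_{\nu,j}$, note that $\mu$ and its derivatives up to order $J$ are bounded by $Ce^{-1/\delta}$. Hence
$$
\beta_k\le C\lambda_+^{Jq\ell}\exp(-\lambda_-^{\ell/2})\Psi(z_\nu+j)\le\delta\,\Psi(z_\nu+j)
$$
when $\ell$ is large in terms of $q$. We use \eqref{edge} again.
\end{itemize}
Summing over $j$, we find that the last term in \eqref{mart} is at most $CL^4\delta^{p/2}\|F\|_{H^p}^p$.

Finally, $F*\varphi_{-k_\nu}-\sum_{\nu'<\nu}d_{\nu'}$ and $F-\sum_\nu d_\nu$ are dominated by the supremum in \eqref{gap}. The lemma follows from \eqref{gap} and \eqref{mart}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{P1}]
By Lemmas \ref{sparse} and \ref{doob},
$$
\|F\|_{H^p}^p\le C\|F\|_p^p+C\big(q^{-p/2}+(q\ell)^4\lambda_-^{-\ell p/4}\big)\|F\|_{H^p}^p,\qquad F\in\D(V).
$$
We choose first $q$ and then $\ell$ so that the coefficient of the last term is at most $1/2$. This fixes $V$ through \eqref{near}. Since $\|F\|_{H^p}<\infty$, that term can be absorbed, and the induction is complete.
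\end{proof}

\section{Pointwise estimates (proofs of Theorems \ref{T1} and \ref{T2})}

Admissibility yields a pointwise estimate that tolerates perturbations by singular integrals.

\begin{Prop}\label{point}
Let $0<r\le1$. There exist $N$ and $J$, depending only on $A$ and $r$, with the following property. Let $K$ be a compact subset of an $r$-admissible set $V$. Suppose that $F,f_1,\dots,f_l\in L^2$, that $a_1,\dots,a_l\in C^\infty(\Sigma)$, and that the Fourier transform of $F-\sum a_i(D)f_i$ vanishes a.e. outside $\Gamma(K)$. Then
$$
(M_NF)^r\le CM_{HL}(|F|^r)+C\sum_i\|a_i\|_{(J)}^rM_{HL}\big((M_Nf_i)^r\big),
$$
where $C$ depends only on $A$, $r$, $K$ and $V$.
\end{Prop}

\begin{proof}
By translation and dilation, it suffices to bound $|\int F\phi|^r$, for $\phi\in S_N$, by the right hand side at the origin.

Take a real $\psi\in S(\R^n)$ with spectrum in $B(0,1)$ and $\int\psi^2=1$, and put $\psi^j=\psi(\cdot-j)$, $j\in\Z^n$. By Poisson's formula, $\sum_j(\psi^j)^2=1$. Let $m_i$ be the product of $a_i$ with a fixed smooth function that is $0$ on $B(0,4)$ and $1$ outside $B(0,5)$. Put
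$$
G_i=m_i(D)f_i,\qquad H=F-\sum_i G_i .
$$
Then $\hat H$ vanishes a.e. outside $\Gamma(K)\cup B(0,5)$. So $H$ is an $L^2$ limit of Schwartz functions with compact spectra in $(\Gamma(K)\cup\{0\})+B(0,6)$. We multiply these functions by $\psi^j(x)e^{i\eta\cdot x}$, apply \eqref{G2} and Lemma \ref{mean}, and pass to the limit. This gives
$$
\Big|\int H(x)\psi^j(x)e^{i\eta\cdot x}dx\Big|\le C(1+|\eta|)^{\varrho n/r}\|\psi^jH\|_r,\qquad\eta\in\R^n .
$$

The function $\psi^j\phi$ is a translate of an element of $C(1+|j|)^{-N}S_N$, and its Fourier transform is bounded by $C(1+|j|)^{-N}(1+|\eta|)^{-N}$. Let $N>n+\varrho n/r$ be large enough for (H3). Using Fourier inversion for $H$ and (H3) for the $G_i$, we get
\begin{align*}
\Big|\int F(\psi^j)^2\phi\Big|^r
&\le C(1+|j|)^{-Nr}\Big(\|\psi^jH\|_r^r+\sum_i\|\psi^jG_i\|_{H^r}^r\Big)\\
&\le C(1+|j|)^{-Nr}\Big(\|\psi^jF\|_r^r+\sum_i\|\psi^jG_i\|_{H^r}^r\Big).
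\end{align*}
By Lemma \ref{local}, translated by $j$, and by \eqref{weight}, the last bracket is at most
$$
C(1+|j|)^{s_0}\Big(M_{HL}(|F|^r)(0)+\sum_i\|a_i\|_{(J)}^rM_{HL}\big((M_Nf_i)^r\big)(0)\Big).
$$
We require also that $Nr>s_0+n$, and we sum over $j$.
\end{proof}

Small error terms can be removed without knowing that $f$ belongs to a Hardy space. We write $M_{HL}^s$ for the $s$-th iterate of $M_{HL}$.

\begin{Lem}\label{absorb}
Let $0<r\le1/2$ and $s\in\N$. There exists $\varepsilon>0$ with the following property. If $0\le u\in L^{2/r}$, $0\le G\in L^2$, and
$$
u\le C_1M_{HL}^s(G^r)+\varepsilon M_{HL}^su\quad\text{a.e.},
$$
then $u\le CC_1M_{HL}(G^{2r})^{1/2}$ a.e.
\end{Lem}

\begin{proof}
Put $U=M_{HL}(G^{2r})^{1/2}$. Then $G^r\le U$ a.e. The theorem of Coifman and Rochberg \cite{CR}, valid on spaces of homogeneous type, says that $M_{HL}U\le C_2U$, with $C_2$ depending only on $A$. Iterating the hypothesis, we get
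$$
u\le C_1C_2^s\sum_{0\le i<k}(\varepsilon C_2^s)^iU+\varepsilon^kM_{HL}^{sk}u .
$$
For small $\varepsilon$ the series converges and the last term tends to $0$ in $L^{2/r}$.
\end{proof}

By (H3), the function $u=(M_Nf)^r$ belongs to $L^{2/r}$ for every $f\in L^2$.

\begin{proof}[Proof of Theorem \ref{T1}]
(i)$\Rightarrow$(iii). Let $r=p/2$. By Proposition \ref{P1} and Lemma \ref{adm}, each level set of $m$ in $\Sigma$ has an $r$-admissible neighbourhood. By compactness, $m(\Sigma)$ is covered by finitely many open balls $O_i\subset\R^d$ such that each $K_i=\{\omega\in\Sigma:m(\omega)\in\overline{O_i}\}$ lies in an $r$-admissible set. Take $\chi_i\in C_c^\infty(O_i)$ with $\sum\chi_i=1$ on $m(\Sigma)$.

Let $\varepsilon>0$. Polynomials are dense in $C^J$ on cubes, so there are polynomials $\Pi_i$ with
$$
\sum_i\Pi_i=1,\qquad\|(\Pi_i-\chi_i)\circ m\|_{(J)}^r\le\varepsilon .
$$
Indeed, we approximate all the $\chi_i$ but one, and define the last polynomial by the first identity.

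We apply Proposition \ref{point} to $K_i$ and $F=(\Pi_i\circ m)(D)f$, with the single perturbation $((\Pi_i-\chi_i)\circ m)(D)f$. Summing over $i$, we find that $u=(M_Nf)^r$ satisfies
$$
u\le C_\varepsilon M_{HL}(G^r)+C\varepsilon M_{HL}u,\qquad G=\sum_{|\alpha|\le k}|T^\alpha f|.
$$
Here $k$ is the largest degree of the $\Pi_i$, and $C$ does not depend on $\varepsilon$. For small $\varepsilon$, Lemma \ref{absorb} gives (iii).

(iii)$\Rightarrow$(ii). Use (iii) with the exponent $p/2$ and the $L^2$ boundedness of $M_{HL}$.

(ii)$\Rightarrow$(i), and the last assertion. Suppose that $0\in\conv E$, where $E=\{\xi\ne0:m(\xi)=w\}$. Take $g$ as in Lemma \ref{zero}, and let $p$ be so small that $t=\Mean(|1+g|^p)<1$. If the inequality in (ii) holds for some $k$, then
\begin{equation}\label{bad}
\|f\|_{H^p}^p\le C_1\|f\|_p^p+C_2\sum_{|\alpha|\le k}\|(T^\alpha-w^\alpha)f\|_p^p,\qquad f\in\D(\Sigma).
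\end{equation}
If $\xi_0\in E$, then $m(A_*^l\xi_0+\xi)=m(\xi_0+A_*^{-l}\xi)$ tends to $w$ in $C^\infty$ on compact sets as $l\to+\infty$. Consequently,
\begin{equation}\label{freeze}
\big\|(T^\alpha-w^\alpha)\big(e^{iA_*^l\xi_0\cdot x}f\big)\big\|_p\to0,\qquad f\in\D(\Sigma).
\end{equation}
Apply \eqref{bad} to $(1+g\circ A^l)f$ and let $l\to\infty$. By \eqref{riesz} and \eqref{freeze}, inequality \eqref{bad} remains true with $tC_1$ in place of $C_1$ and with the same $C_2$. By repetition it holds with $C_1=0$.

We apply this last inequality to $e^{iA_*^l\xi_0\cdot x}f$, where $f\ne0$. The right hand side tends to $0$ by \eqref{freeze}. The left hand side is at least $c\|f\|_p^p$ by (H3). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose a basis $e_1,\dots,e_n$ of $\R^n$ with $Pe_j\in\operatorname{span}(e_1,\dots,e_j)$, and write $\omega_j=e_j\cdot\omega$. For $1\le j\le n$ and $\nu\ge1$ let
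$$
Z_{j,\nu}=\{\omega\in\Sigma:\omega_1=\dots=\omega_{j-1}=0,\ \omega_j\ge1/\nu\}.
$$
We have $e_j\cdot\xi>0$ on $\Gamma(Z_{j,\nu})$. By Proposition \ref{P1} and Lemma \ref{adm}, there is $\delta_\nu>0$ such that each set
$$
K_{j,\nu}=\{\omega\in\Sigma:|\omega_1|,\dots,|\omega_{j-1}|\le\delta_\nu,\ \omega_j\ge1/\nu\}
$$
lies in a $1/\nu$-admissible set. Let $(C_\nu)$ be an increasing sequence, $C_\nu\ge1$, such that $C_\nu$ bounds the constants of Proposition \ref{point} for the sets $\pm K_{j,\nu}$ and the exponents $r=1,\frac12,\dots,\frac1\nu$.

Choose $\chi_\nu\in C^\infty(\R)$, zero on $(-\infty,1/\nu]$ and positive on $(1/\nu,\infty)$, and so small that
$$
\|\chi_\nu\|_{C^\nu(\R)}\le2^{-\nu},\qquad\|\chi_\nu(\pm\omega_j)\|_{(\nu)}\le(2^{-\nu}/C_\nu)^\nu,\quad1\le j\le n .
$$
Then $\chi=\sum_\nu\chi_\nu$ is smooth, and it is positive exactly on $(0,\infty)$. We define $T_1,\dots,T_{2n}$ as the operators with symbols
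$$
\chi(\pm\omega_j),\qquad1\le j\le n .
$$

Given $p$, take $r\le p/2$ with $1/r\in\N$, and let $N$ and $J$ be as in Proposition \ref{point}. For $f\in L^2$ put
$$
F_j^\pm=\chi(\pm\omega_j)(D)f,\quad u_j=\sum_\pm(M_NF_j^\pm)^r,\quad u=(M_Nf)^r,\quad G=\sum_{j=0}^{2n}|T_jf| .
$$
Let $\nu\ge\max(J,1/r)$, and let $\kappa$ be a smooth function of $\omega_1,\dots,\omega_{j-1}$ that equals $1$ near the origin and is supported in $[-\delta_\nu,\delta_\nu]^{j-1}$. For $j=1$ we take $\kappa=1$. We write
$$
\chi(\pm\omega_j)=\kappa\sum_{l\le\nu}\chi_l(\pm\omega_j)+(1-\kappa)\sum_{l\le\nu}\chi_l(\pm\omega_j)+\sum_{l>\nu}\chi_l(\pm\omega_j).
$$
The first term is supported in $\pm K_{j,\nu}$. The second vanishes near $\{\omega_1=\dots=\omega_{j-1}=0\}$, so it is a smooth multiple of $\sum_{i<j}(\chi(\omega_i)+\chi(-\omega_i))$. The third term $a$ satisfies $C_\nu\|a\|_{(J)}^r\le2^{-\nu}$. Proposition \ref{point} therefore gives
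$$
u_j\le C'_\nu\Big(M_{HL}(G^r)+\sum_{i<j}M_{HL}u_i\Big)+2^{1-\nu}M_{HL}u .
$$
By induction on $j$ we deduce that, for every $\varepsilon>0$,
\begin{equation}\label{uj}
u_j\le C_\varepsilon M_{HL}^j(G^r)+\varepsilon M_{HL}^ju\quad\text{a.e.}
\end{equation}
In the induction step we first choose $\nu$, and then use \eqref{uj} for $i<j$ with a parameter much smaller than $\varepsilon/C'_\nu$.

The $2n$ symbols have a positive sum on $\Sigma$. Hence $f=\sum_{j,\pm}a(D)F_j^\pm$ for some $a\in C^\infty(\Sigma)$. Proposition \ref{point}, with $K=V=\emptyset$, gives
$$
u\le CM_{HL}(|f|^r)+C\sum_jM_{HL}u_j .
$$
We insert \eqref{uj} and apply Lemma \ref{absorb} with $s=n+1$. This proves the theorem for the exponent $2r$, and for $p\ge2r$ by H\"older's inequality.
\end{proof}

\section{Applications (proof of Theorem \ref{T3})}

Let $X=\mathcal L^{p(\cdot),q(\cdot)}$. If $r>0$ is small, $M_{HL}$ is bounded on $\mathcal L^{p(\cdot)/r,q(\cdot)/r}$ by \cite[Proposition 2.1]{ABR}. The quasinorm of $|g|^r$ in that space equals $\|g\|_X^r$. Hence \eqref{lattice} holds for $X$. If $f_k\to f$ in $S'(\R^n)$, then $M_Nf\le\liminf M_Nf_k$. The Fatou property of $X$ now gives
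$$
\|M_Nf\|_X\le C\sup_k\sum_{j=0}^{2n}\|T_jf_k\|_X .
$$

Conversely, let $f\in H^{p(\cdot),q(\cdot)}(\R^n,A)$. By the atomic decomposition in \cite[Section 4]{ABR}, $f$ is the limit in $S'(\R^n)$ of finite sums $f_k$ of bounded atoms, with any prescribed large number of vanishing moments, such that $\|M_Nf_k\|_X\le C\|M_Nf\|_X$. It is proved in \cite[Section 6]{ABR} that, when $p(0)<q(0)$, a convolution Calder\'on-Zygmund operator $T$ of sufficiently high order satisfies $\|Tf_k\|_X\le C\|M_Nf_k\|_X$.

The kernel of a homogeneous singular integral $a(D)$ is $\mathcal K=\sum_l\phi_l$, where $\hat\phi=a\,\theta(\sigma)$. It is smooth off the origin and satisfies $b\,\mathcal K(Ax)=\mathcal K(x)$. So its real and imaginary parts are Calder\'on-Zygmund kernels of every order. This bounds $T_jf_k$ for $j\ge1$, and (H3) bounds $T_0f_k$. The proof is complete. \qed

\begin{Rem}\label{R1}
For $m(\xi)=\omega(\xi)$ the nonempty level sets are single orbits. In the basis used in the proof of Theorem \ref{T2}, the first nonzero number among $e_1\cdot\xi,\dots,e_n\cdot\xi$ keeps its index and its sign along an orbit. Thus condition {\rm (i)} of Theorem \ref{T1} holds. By the argument above, Theorem \ref{T3} remains true with the products of the anisotropic Riesz transforms, up to a sufficiently high order, in place of the $T_j$. The same applies to every system satisfying {\rm (i)}.
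\end{Rem}

\begin{Rem}\label{R2}
In Proposition \ref{P1} the set $V$ must in general depend on $p$. Let $n=2$ and $A_*^s\xi=e^s(\xi_1+s\xi_2,\xi_2)$, and let $V$ be any neighbourhood of the point $\omega(1,0)$. For small $\varepsilon>0$, the set $\Gamma(V)$ contains the orbits of $(1,\pm\varepsilon)$, and these contain positive multiples of $(-1,\pm\varepsilon)$. Hence $0\in\conv\Gamma(V)$. By Lemmas \ref{adm} and \ref{zero}, \eqref{FM} fails for small $p$. For this matrix, then, $\Sigma$ cannot be covered by open sets each of which satisfies \eqref{FM} for all $p$. This is why the symbols in Theorem \ref{T2} are used one after another.
\end{Rem}

\begin{Rem}
The proof of Theorem \ref{T1} does not give the least order $k$ for a given $p$. Nor do we determine the exact range of $p$ for a fixed system when products are not allowed.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Al} A. B. Aleksandrov, \emph{Essays on non locally convex Hardy classes}, in: Complex Analysis and Spectral Theory, Lecture Notes in Math. 864, Springer, 1981, 1--89.

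\bibitem{ABR} V. Almeida, J. J. Betancor and L. Rodr\'{\i}guez-Mesa, \emph{Anisotropic Hardy-Lorentz spaces with variable exponents}, arXiv:1601.04487.

\bibitem{Bow} M. Bownik, \emph{Anisotropic Hardy spaces and wavelets}, Mem. Amer. Math. Soc. 164 (2003), no. 781.

\bibitem{BGS} D. L. Burkholder, R. F. Gundy and M. L. Silverstein, \emph{A maximal function characterization of the class $H^p$}, Trans. Amer. Math. Soc. 157 (1971), 137--153.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On higher gradients of harmonic functions}, Studia Math. 24 (1964), 211--226.

\bibitem{Ca} L. Carleson, \emph{Two remarks on $H^1$ and BMO}, Adv. Math. 22 (1976), 269--277.

\bibitem{CG} M. Christ and D. Geller, \emph{Singular integral characterizations of Hardy spaces on homogeneous groups}, Duke Math. J. 51 (1984), 547--598.

\bibitem{CD} R. R. Coifman and B. Dahlberg, \emph{Singular integral characterizations of nonisotropic $H^p$ spaces and the F. and M. Riesz theorem}, Proc. Sympos. Pure Math. 35, Amer. Math. Soc., 1979, 231--234.

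\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{Cr} R. Crescimbeni, \emph{Singular integral characterization of nonisotropic generalized BMO spaces}, Comment. Math. Univ. Carolin. 48 (2007), 225--238.

\bibitem{EKS} L. Ephremidze, V. Kokilashvili and S. Samko, \emph{Fractional, maximal and singular operators in variable exponent Lorentz spaces}, Fract. Calc. Appl. Anal. 11 (2008), 407--420.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{Ga} D. J. H. Garling, \emph{On martingales with values in a complex Banach space}, Math. Proc. Cambridge Philos. Soc. 104 (1988), 399--406.

\bibitem{Ja} S. Janson, \emph{Characterizations of $H^1$ by singular integral transforms on martingales and $\R^n$}, Math. Scand. 41 (1977), 140--152.

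\bibitem{LYY} J. Liu, D. Yang and W. Yuan, \emph{Anisotropic Hardy-Lorentz spaces and their applications}, Sci. China Math. 59 (2016), 1669--1720.

\bibitem{MS} C. Muscalu and W. Schlag, \emph{Classical and Multilinear Harmonic Analysis}, Vol. II, Cambridge Univ. Press, 2013.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. 103 (1960), 25--62.

\bibitem{U1} A. Uchiyama, \emph{A constructive proof of the Fefferman-Stein decomposition of $BMO(\R^n)$}, Acta Math. 148 (1982), 215--241.

\bibitem{U2} A. Uchiyama, \emph{The Fefferman-Stein decomposition of smooth functions and its application to $H^p(\R^n)$}, Pacific J. Math. 115 (1984), 217--255.

\bibitem{Wo} T. H. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$}, in: Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995, 321--384.

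\end{thebibliography}

\end{document}
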